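\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\slt}{\mathfrak{sl}_2}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[A quantitative mixed Littlewood theorem]{A quantitative mixed Littlewood theorem for pseudo-absolute values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J04, 11J86, 11B30, 37A17}
\keywords{Mixed Littlewood conjecture, sum-product estimates, linear forms in logarithms}

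\begin{document}

\begin{abstract}
Let $a\ge2$ and let $\D=\{n_k\}$ be a pseudo-absolute value sequence composed of finitely many primes. Harrap and Haynes proved that $\inf_n n|n|_a|n|_\D\|n\alpha\|=0$ for every real $\alpha$ when $\log n_k\le k^\delta$. Under the same hypothesis we prove that
\[\liminf_{n\to\infty}\,n(\log\log\log n)|n|_a|n|_\D\|n\alpha\|<\infty\quad\text{for all }\alpha\in\R.\]
When $\D$ has bounded ratios the triple logarithm can be squared, which improves the known rate even for two $p$-adic absolute values. We also extend their theorem to sequences with $\log n_k\le\exp((\log k)^{1+\kappa})$ infinitely often, where $\kappa=\kappa(a)>0$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\|x\|$ for the distance between a real number $x$ and $\Z$. A \emph{pseudo-absolute value sequence} is a strictly increasing sequence of integers $\D=\{n_k\}_{k\ge0}$ in which $n_0=1$ and each term divides the next. For $n\in\N$ one puts $|n|_\D=1/n_k$, where $n_k$ is the largest term dividing $n$, and one writes $|n|_a$ when $\D=\{a^k\}$. By analogy with Littlewood's conjecture, de Mathan and Teuli\'e \cite{dMT} asked whether
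\[\inf_{n\in\N}n|n|_\D\|n\alpha\|=0\]
for every real $\alpha$. For $\D=\{a^k\}$, Einsiedler and Kleinbock \cite{EK} showed that the exceptions form a set of Hausdorff dimension zero.

With a second absolute value one can hope to treat every $\alpha$, and so to prove that
\begin{equation}\label{eq:goal}
\inf_{n\in\N}n|n|_a|n|_\D\|n\alpha\|=0\quad\text{for all }\alpha\in\R.
\end{equation}
If $\D=\{b^k\}$, with $a$ and $b$ multiplicatively independent, this follows from Furstenberg's theorem \cite{Fur}. In that case the work of Bourgain, Lindenstrauss, Michel and Venkatesh \cite{BLMV} gives a number $\tau>0$ such that
\begin{equation}\label{eq:BLMV}
\liminf_{n\to\infty}\,n(\log\log\log n)^\tau|n|_a|n|_b\|n\alpha\|=0\quad\text{for all }\alpha\in\R.
\end{equation}
For coprime $a$ and $b$, a theorem of Gayfulin and Moshchevitin \cite{GM} allows any $\tau<1/8$. This is the best exponent that we know of. Both papers in fact prove quantitative density of $\{a^ib^j\alpha\}$ modulo one, a problem which we do not address.

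Harrap and Haynes \cite{HH} went beyond geometric sequences. They proved \eqref{eq:goal} when the terms of $\D$ are composed of finitely many primes, all coprime to $a$, and $\log n_k\le k^\delta$ for some $\delta$ and all $k\ge2$. They asked whether the growth condition is needed. Their proof rests on Lindenstrauss's measure rigidity theorem \cite{Lin}, through \cite{EFS}, and gives no rate. Katz \cite{Kat} has since proved related density theorems for sparse sequences, and Liu \cite{Liu} has refined the metric results of \cite{HH}.

Our main result is an inequality which holds for every $\D$ and is uniform in $\alpha$. Put
\[\Omega_k=\prod_{p\mid n_k}\log 2p,\]
where the product is over primes.

\begin{theorem}\label{thm:1}
For each integer $a\ge2$ there are constants $A,C>0$ with the following property. For every pseudo-absolute value sequence $\D=\{n_k\}$, every $k\ge3$ and every $\alpha\in\R$,
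\[\min_{1\le n\le\exp(Cn_k)}n|n|_a|n|_\D\|n\alpha\|\le\frac{C}{\log k}\left(\frac{\Omega_k\log\log n_k}{\log k}\right)^{A}.\]
\end{theorem}

This strengthens the conclusion of the theorem of Harrap and Haynes, and it also weakens their hypotheses.

\begin{corollary}\label{cor:1}
Let $a\ge2$ and let $\D=\{n_k\}$ be a pseudo-absolute value sequence.
\begin{enumerate}
\item[(i)] If $\D$ is composed of finitely many primes and, for some $\delta$, we have $\log n_k\le k^\delta$ for infinitely many $k$, then for every $\alpha\in\R$
\[\liminf_{n\to\infty}\,n(\log\log\log n)|n|_a|n|_\D\|n\alpha\|<\infty.\]
\item[(ii)] There is a $\kappa=\kappa(a)>0$ such that \eqref{eq:goal} holds whenever
\[\liminf_{k\to\infty}\frac{\Omega_k\log\log n_k}{(\log k)^{1+\kappa}}<\infty.\]
In particular it holds if $\D$ is composed of finitely many primes and $\log n_k\le\exp((\log k)^{1+\kappa})$ for infinitely many $k$.
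\end{enumerate}
\end{corollary}

Part (ii) allows $\log n_k$ to grow faster than every power of $k$, and it allows infinitely many primes if they enter slowly enough. It does not remove the growth condition altogether. We return to that problem in Section \ref{sec:conc}.

When the ratios $n_{k+1}/n_k$ are bounded we can do better, and each absolute value contributes one power of the triple logarithm.

\begin{theorem}\label{thm:2}
For all integers $b,r\ge2$ there is a constant $C$ such that, if $\D_1,\ldots,\D_r$ are pseudo-absolute value sequences with ratios at most $b$, then for every $\alpha\in\R$ and $N\ge100$,
\[\min_{1\le n\le N}n|n|_{\D_1}\cdots|n|_{\D_r}\|n\alpha\|\le\frac{C}{(\log\log\log N)^r}.\]
\end{theorem}

In particular \eqref{eq:BLMV} holds for every $\tau<2$.

As in \cite{Fur,BLMV,HH}, we start from two nearby multiples of $\alpha$ and dilate their difference to produce many well separated multiples. In place of measure rigidity we use a counting estimate, Proposition \ref{prop:cover}, which is uniform in the quality of approximation. This uniformity is the source of the rates. The estimate is proved with the expansion method of Bourgain and Gamburd \cite{BG} and Bourgain and Varj\'u \cite{BVa}, which we have to make uniform for measures of very small entropy. For this we adapt the quotient set argument used by Guth, Katz and Zahl \cite{GKZ}, following Garaev, and the symmetry set argument of \cite[Section 2.6]{TV}. Growth in $\SL_2$ was applied to bounded partial quotients earlier by Moshchevitin, Murphy and Shkredov \cite{MMS}.

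\section{Preliminaries for the proofs of Theorems \ref{thm:1} and \ref{thm:2}}

\subsection{Notation and quoted results}

Let $\Gamma=\SL_2(\Z)$ and $g_t=\mathrm{diag}(e^t,e^{-t})$, and write $|g|$ for the operator norm of a matrix $g$. An integer is \emph{$b$-smooth} if its prime factors are at most $b$. We write $S\bmod d$ for the reduction of a set $S$ modulo $d$. The projective line over $\Z/d\Z$ is denoted by $\PP(d)$, and is identified with the set of sublattices of $\Z^2$ with cyclic quotient of order $d$.

For a finitely supported measure $\sigma$ on $\Gamma$, let $\sigma^k$ be its $k$-th convolution power and $\|\sigma\|_\Gamma$ its norm as an operator on $\ell^2(\Gamma)$. For $V\subseteq\PP(q)$, let $\|\sigma\|_V$ be the norm of $1_V\sigma1_V$ on $\ell^2(\PP(q))$.

\begin{theorem}[Matveev \cite{Mat}]\label{thm:Mat}
There is an absolute constant $c$ such that, if $p_1,\ldots,p_s$ are distinct primes, $B\ge3$, and $b_1,\ldots,b_s\in[-B,B]$ are integers, not all zero, then
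\[\Big|\sum_ib_i\log p_i\Big|\ge\exp\Big(-c^s\log B\prod_i\log p_i\Big).\]
\end{theorem}

\begin{theorem}[Bourgain \cite{Bou}]\label{thm:Bou}
For all $\rho_1,\rho_2\in(0,1)$ there is a $\rho_3>0$ such that the following holds for all large $d$. If $R\subseteq\Z/d\Z$ satisfies $\#R<d^{1-\rho_1}$, and $\#(R\bmod d_1)>d_1^{\rho_2}$ for all divisors $d_1>d^{\rho_3}$ of $d$, then $\#(R+R)+\#(R\cdot R)>d^{\rho_3}\#R$.
\end{theorem}

Next is the weighted form of the noncommutative Balog--Szemer\'edi--Gowers theorem.

\begin{lemma}[{\cite[Section 1.4]{Tao}}]\label{lem:BSG}
Let $\mu$ be a symmetric probability measure on a finite group, let $K\ge2$, and suppose that $\|\mu*\mu\|_2\ge\|\mu\|_2/K$. Then there are a symmetric set $G\ni1$ and an element $x$ such that $\mu(xG)\ge K^{-O(1)}$ and $\#(G^k)\le K^{O(k)}\|\mu\|_2^{-2}$ for all $k\ge1$.
\end{lemma}

The first part of the following lemma is Haagerup's inequality for the virtually free group $\Gamma$, see \cite{Jol}. The second holds because $\ell^2(\Gamma/\Delta)$ is weakly contained in $\ell^2(\Gamma)$ when $\Delta$ is amenable \cite[Appendices F and G]{BHV}.

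\begin{lemma}\label{lem:RD}
Let $\sigma$ be a finitely supported probability measure on $\Gamma$.
\begin{enumerate}
\item[(i)] If $\sigma$ is supported on words of length at most $\ell\ge2$ in the standard generators, then $\|\sigma\|_\Gamma\le\ell^{O(1)}\|\sigma\|_2$.
\item[(ii)] If $\Delta\le\Gamma$ is virtually solvable, then $\sigma^k(x\Delta y)\le\|\sigma\|_\Gamma^k$ for all $x,y\in\Gamma$.
\end{enumerate}
\end{lemma}

Finally, let $X_w=\SL_2(\R)/\Gamma_0(w)$, with its invariant probability measure. This is the space of pairs $(\Lambda,\Lambda')$, where $\Lambda\subset\R^2$ is a unimodular lattice and $\Lambda/\Lambda'$ is cyclic of order $w$. For $d$ coprime to $w$, a \emph{Hecke step of degree $d$} replaces $(\Lambda,\Lambda')$ by $d^{-1/2}(\Lambda'',\Lambda''\cap\Lambda')$, where $\Lambda/\Lambda''$ is cyclic of order $d$. Let $T_d$ be the operator which averages over these steps.

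\begin{lemma}[\cite{COU,Rat}]\label{lem:gap}
On functions of mean zero in $L^2(X_w)$, the norm of $T_d$ is $O(d^{-1/5})$. If $f,f'\in L^2(X_1)$ are rotation invariant with mean zero, then $\langle f\circ g_t,f'\rangle\ll e^{-|t|/5}\|f\|_2\|f'\|_2$. The implied constants are absolute.
\end{lemma}

\subsection{Random walks on the projective line}

We show that a random walk on $\PP(q)$ leaves a small set at a rate proportional to its rate of decay on $\Gamma$, however small the latter may be.

\begin{proposition}\label{prop:escape}
For $b\ge2$ and $0<\eta<1$ there is a $\delta>0$ with the following property. Let $\sigma$ be a symmetric probability measure on $\{\gamma\in\Gamma:|\gamma|\le e^m\}$ with $\|\sigma\|_\Gamma\le e^{-hm}$, where $0<h\le1$ and $hm\ge1/\delta$. Let $q\ge e^{m/\delta}$ be $b$-smooth and let $V\subseteq\PP(q)$. Then $\|\sigma\|_V\le e^{-\delta hm}$ in each of the following cases:
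\begin{enumerate}
\item[(a)] $h\ge\eta$ and $\#V\le q^{1-\eta}$;
\item[(b)] $h\le\delta$, $q=p^f$ is a prime power, $\#V\le q^{h/\eta}$, and $\#(V\bmod p^{f'})\le q^{h/1000}$ for some integer $f'\in[\eta f,f]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose not, and take a sequence of counterexamples with $\delta\to0$, all in the same case. Asymptotic notation and the word ``eventually'' refer to this sequence. We write $x\lesssim y$ for $x\le q^{o(h)}y$. Note that $q^h\to\infty$ and $e^{hm}\lesssim1$.

\medskip\noindent\emph{Step 1: Non-concentration.} We claim that, uniformly for $d\le q$, $k\ge(\log q)/m$ and $v,v'\in\PP(d)$,
\begin{equation}\label{eq:nonconc}
\sigma^k\{\gamma:\gamma v=v'\}\lesssim d^{-h/30}.
\end{equation}
The maximum of the left side over $v,v'$ does not increase with $k$. We may therefore replace $k$ by $\lfloor(\log d)/30m\rfloor$, and we may assume that this is positive.

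Consider the quotients $\gamma_1^{-1}\gamma_2$, where $\gamma_1,\gamma_2$ lie in the support of $\sigma^k$ and map $v$ to $v'$. They belong to the ring of integer matrices preserving $v$, which has index $d$ in $M_2(\Z)$. The algebra they generate is spanned by products of at most three of them. Any four such products, viewed as vectors in $\Z^4$, have determinant divisible by $d$ and of size at most $4e^{24km}<d$. So the algebra is proper, and by Burnside's theorem the quotients generate a solvable group. Lemma \ref{lem:RD}(ii) now gives \eqref{eq:nonconc}. In particular, every residue class of matrices modulo $d$ has measure $\lesssim d^{-h/30}$.

\medskip\noindent\emph{Step 2: The set of approximate symmetries.} Let $\lambda=\|\sigma\|_V$ and $k_0=\lceil(\log q)/m\rceil$, so that $\lambda^{k_0}\gtrsim1$. By the Perron--Frobenius theorem there is a unit vector $\phi\ge0$, supported on $V$, with $\sigma\phi\ge\lambda\phi$ pointwise. Hence $\lambda^{2k_0}\phi^2\le\sigma^{k_0}(\phi^2)$, and \eqref{eq:nonconc} gives
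\begin{equation}\label{eq:phi}
\sum_{v\equiv v_0\ (\mathrm{mod}\ d)}\phi(v)^2\lesssim d^{-h/30}\quad\text{for all }d\mid q\text{ and all }v_0.
\end{equation}
Put $\psi(\gamma)=\sum_v\phi(v)\phi(\gamma v)\in[0,1]$, and define
\[K_0=2\lambda^{-k_0},\qquad K_{j+1}=2K_j^2,\qquad Z_j=\{\gamma\in\Gamma:\psi(\gamma)\ge1/K_j\}.\]
The sets $Z_j$ are symmetric and increasing. Let $J\to\infty$ so slowly that $K_J^{J+1}\lesssim1$, and put $Z=Z_J$.

We bound the reductions of $Z$. For $\gamma\in Z$, give $v\in\PP(q)$ the weight $\phi(v)\phi(\gamma v)$. By \eqref{eq:phi} and the Cauchy--Schwarz inequality there is an integer $j_0=o(\log q)$ such that, for each prime $p$ with $p^{j_0}\mid q$, every class modulo $p^{j_0}$ has weight at most $\psi(\gamma)/6b$. Call a triple $(v_1,v_2,v_3)$ \emph{separated} if its members are distinct modulo each such $p^{j_0}$. Then
\begin{equation}\label{eq:triples}
\sum_{(v_1,v_2,v_3)\text{ separated}}\ \prod_{i=1}^3\phi(v_i)\phi(\gamma v_i)\ge\tfrac12\psi(\gamma)^3\gtrsim1.
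\end{equation}
If $g\in\Gamma$ fixes a separated triple modulo a divisor $p^j$ of $q$, with $j>3j_0$, then the quadratic form $\det(z,gz)$ vanishes modulo $p^j$ at the three points. By Vandermonde's determinant $g$ is scalar modulo $p^{j-3j_0}$, so $g\equiv\pm1$ modulo $p^{j-3j_0-1}$. Thus a separated triple and its image modulo $p^j$ determine $\pm\gamma$ modulo $p^{j-3j_0-1}$.

In case (a) put $q'=q$. A separated triple and its image leave $q^{o(1)}$ choices for $\gamma\bmod q$. Summing \eqref{eq:triples} over $Z\bmod q$ gives
\begin{equation}\label{eq:Za}
\#(Z\bmod q)\le q^{o(1)}\|\phi\|_1^6\le q^{o(1)}(\#V)^3\le q^{3-3\eta+o(1)}.
\end{equation}
In case (b) put $q'=p^{\lfloor f/2\rfloor}$. Each $\gamma\in Z$ maps some separated triple in $V$ into $V$, so
\begin{equation}\label{eq:Zb}
\#(Z\bmod q')\le2q^{6h/\eta},\qquad\#(Z\bmod p^{\lfloor f'/2\rfloor})\le2q^{6h/1000}.
\end{equation}
In both cases $\#(Z\bmod q')\le q^{O(h)}$.

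\medskip\noindent\emph{Step 3: An approximate group.} Since $\int\psi\,d\sigma^{k_0}\ge\lambda^{k_0}$, we have $\sigma^{k_0}(Z_0)\ge1/K_0$. Let $\mu_0$ be the normalized restriction of $\sigma^{k_0}$ to $Z_0$. If $\mu_j$ is a symmetric probability measure on $Z_j$, then
\[\int\psi\,d(\mu_j*\mu_j)=\|\mu_j\phi\|_2^2\ge\langle\mu_j\phi,\phi\rangle^2\ge K_j^{-2},\]
so $(\mu_j*\mu_j)(Z_{j+1})\ge1/K_{j+1}$. Let $\mu_{j+1}$ be the normalized restriction of $\mu_j*\mu_j$ to $Z_{j+1}$. By induction $\mu_j\le K_j^{j+1}\sigma^{2^jk_0}$.

For $j\le J$ the reductions $\bar\mu_j$ modulo $q'$ satisfy $1\le\|\bar\mu_j\|_2^{-2}\le\#(Z\bmod q')\le q^{O(h)}$. As $J\to\infty$, there is a $j<J$ with
\[\|\bar\mu_j\|_2\lesssim\|\bar\mu_{j+1}\|_2\lesssim\|\bar\mu_j*\bar\mu_j\|_2.\]
Apply Lemma \ref{lem:BSG} to $\bar\mu_j$. Let $W\subseteq\Gamma$ be the preimage of $G^2$, and let $Z'$ be the part of $Z$ which reduces into $xG$. Then $W$ is symmetric and contains $(Z')^{-1}Z'$. With $k_1=2^jk_0$ we have $\sigma^{k_1}(Z')\gtrsim1$, and
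\begin{equation}\label{eq:W}
\#(W^k\bmod q')\lesssim\#(Z\bmod q')\quad\text{for each fixed }k.
\end{equation}

Next we find an element $u\in W$ which is close, but not too close, to the identity. In case (b), by \eqref{eq:Zb}, some class modulo $p^{\lfloor f'/2\rfloor}$ meets $Z'$ in a set of $\sigma^{k_1}$-measure $\gtrsim q^{-6h/1000}$. Every class modulo $p^{\lfloor f/4\rfloor}$ has measure $\lesssim q^{-h/120}$, which is smaller. Taking a quotient of two elements, we obtain
\begin{equation}\label{eq:ub}
u=1+p^lX\in W,\qquad p\nmid X,\qquad \eta f/3\le l<\lfloor f/4\rfloor.
\end{equation}

In case (a), let $P$ be the product of the primes $p\le b$. Fix an integer $C_0$ with $2^{C_0\eta/30}\ge P^4$, and let $i$ be maximal with $P^{C_0i}\le q^{\eta/2}$. Some class modulo $P^i$ meets $Z'$ in a set of measure $\gtrsim P^{-3i}$, whereas each class modulo $p^{C_0i}$, for $p\le b$, has measure $\lesssim P^{-4i}$. So two elements of $Z'$ are congruent modulo $P^i$ but modulo none of the numbers $p^{C_0i}$. Their quotient has the form
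\begin{equation}\label{eq:ua}
u=1+d^2X\in W,\qquad P^{\lfloor i/2\rfloor}\mid d,\qquad d^2\le q^{\eta/2},\qquad\gcd(X,d)\le P.
\end{equation}
Here $\gcd(X,d)$ is the greatest common divisor of $d$ and the entries of $X$.

\medskip\noindent\emph{Step 4: An approximate ring.} Let $\mathcal A_k$ be the set of endomorphisms of $\slt(\Z)$ which are sums of at most $k$ terms $\pm\Ad\gamma$ with $\gamma\in W^k$. Let $R_k\subset\Z$ be the set of scalars in $\mathcal A_k$. For $k\ge2$ we have
\[0,1\in R_k,\qquad R_k\pm R_k\subseteq R_{2k},\qquad R_k\cdot R_k\subseteq R_{k^2}.\]
Suppose that $D'\mid D$, $1+DY\in W^k$ and $\Phi\in\mathcal A_k$, where $Y$ is an integer matrix. Then $\tr Y\equiv0\pmod{D'}$. Multiplying conjugates of $(1+DY)^{\pm1}$ shows that
\begin{equation}\label{eq:transfer}
W^{3k^2}\text{ contains an element congruent to }1+D\Phi(Y)\pmod{DD'}.
\end{equation}

We claim that, for each fixed $\rho>0$, eventually
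\begin{equation}\label{eq:R}
\#(R_{48}\bmod D)>D^{h/10^4}\quad\text{for all integers }D\in[q^\rho,q].
\end{equation}
For $1\le y\le q$ let $\Sigma(y)=\{\gamma\in W:|\gamma|\le y\}$ and $k=\lfloor(\log y)/2m\rfloor$. Since $k\le k_1$, some left translate of $Z'$ has $\sigma^k$-measure $\gtrsim1$. It follows that $\sigma^{2k}(\Sigma(y))\gtrsim1$. Suppose that $y$ exceeds a fixed positive power of $q$. Then Lemma \ref{lem:RD}(ii) shows that eventually $\Sigma=\Sigma(y)$ cannot be covered by $y^{h/2}$ cosets of virtually solvable subgroups. In particular $\Sigma$ generates a Zariski dense subgroup of $\SL_2$.

The polynomial functions of degree at most $2$ on $\SL_2$ form a translation invariant space of dimension $14$. The subspaces vanishing on $\Sigma^j$ decrease with $j$, and they are constant as soon as two consecutive ones agree. Therefore
\begin{equation}\label{eq:span}
\text{no nonzero function in this space vanishes on }\Sigma^{14}.
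\end{equation}

For $g\in\Gamma$ put $Y_g=\frac12(g^2-g^{-2})=\frac12(\tr g)(g-g^{-1})$. The relation $g+g^{-1}=\tr g$ gives $\ad Y_g=\Ad g-\Ad g^{-1}$. We also have, on $\slt$, the identity
\[\sum_{\pi\in S_3}\mathrm{sgn}(\pi)\ad Y_{\pi(1)}\ad Y_{\pi(2)}\ad Y_{\pi(3)}=4\tr([Y_1,Y_2]Y_3)\cdot\mathrm{Id}.\]
Indeed both sides are alternating and trilinear, and on the standard basis the left side is the Casimir operator, which acts as $8$.

Take $y=D^{1/200}$. By \eqref{eq:span} there are three elements $g\in\Sigma^{14}$ whose matrices $Y_g$ form a basis $Y_1,Y_2,Y_3$ of $\slt(\Q)$. Their brackets also form a basis. Hence, for $g\in\Sigma^{15}$, the matrix $Y_g$ is determined by the three numbers $4\tr([Y_i,Y_j]Y_g)$. These numbers lie in $R_{48}$ and have size $O(y^{86})<D/2$. So $Y_g$ takes at most $\#(R_{48}\bmod D)^3$ values on $\Sigma^{15}$.

By \eqref{eq:span} again there are $w_1,\ldots,w_4\in\Sigma^{14}$ spanning $M_2(\Q)$. Each $g\in\Sigma$ has $\tr(gw_i)\ne0$ for some $i$. The elements $g'\in\Gamma$ of nonzero trace with a given value of $Y_{g'}$ lie in an abelian group. Thus $\Sigma$ is covered by $4\,\#(R_{48}\bmod D)^3$ cosets of abelian groups. This number must exceed $y^{h/2}$, which proves \eqref{eq:R}.

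\medskip\noindent\emph{Step 5: The contradiction in case (b).} Put $F_k(N)=\log_p\#(R_k\bmod p^N)$. Apply \eqref{eq:transfer} to \eqref{eq:ub}, with $D=D'=p^l$. By \eqref{eq:Zb} and \eqref{eq:W}, for each fixed $k$ we eventually have
\begin{equation}\label{eq:Fup}
F_k(l)\le19\eta^{-2}hl.
\end{equation}
Call $\kappa>0$ \emph{admissible} if for every $\rho\in(0,1)$ there is a $k$ such that eventually $F_k(N)\ge\kappa hN$ for all integers $N\in[\rho l,l]$. By \eqref{eq:R}, the number $10^{-4}$ is admissible. We show that if $\kappa$ is admissible then so is $3\kappa/2$. This contradicts \eqref{eq:Fup}.

Fix $\rho$ and choose an even integer $j\in[\rho l/13,\rho l/12]$. Let $k$ be any fixed integer large enough that eventually $F_k(N)\ge\kappa hN$ for $j/2\le N\le l$. Call a class modulo $p^j$ a \emph{quotient class} if it contains a $p$-adic integer $x/y$ with $x,y\in R_{2k}$ and $p^j\nmid y$. The class depends only on $x$ and $y$ modulo $p^{2j}$. Since $h\to0$, \eqref{eq:Fup} shows that eventually there are fewer than $p^j$ quotient classes. The class of $0$ is one of them. Hence there is such a fraction $x_0/y_0$ for which $\xi=x_0/y_0+1$ is not in a quotient class. Let $w<j$ be the $p$-adic valuation of $y_0$.

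Let $N\ge2j$, and let $x,y,z\in R_k$ run through representatives of $R_k$ modulo $p^N$, $p^j$ and $p^w$ respectively. The numbers
\[z+y_0(x+\xi y)=z+y_0x+(x_0+y_0)y\in R_{7k^2}\]
are distinct modulo $p^{N+w}$. Indeed, a congruence between two of them gives $z=z'$, and then $x-x'\equiv\xi(y'-y)\pmod{p^N}$. If $y\ne y'$ this puts $\xi$ in a quotient class, so $y=y'$ and $x=x'$. With $w'=\max(w,j/2)$ we conclude that
\[F_{7k^2}(N+w')\ge F_k(N)+F_k(j)+F_k(w)\ge F_k(N)+2\kappa hw'.\]
Start from $N=2j$ and iterate this $\lceil26/\rho\rceil$ times, choosing a new $w'\in[j/2,j]$ for each new value of $k$. We obtain a fixed $k'$ such that eventually
\[F_{k'}(N)\ge2\kappa h(N-3j)\ge\tfrac32\kappa hN\quad\text{for }\rho l\le N\le l,\]
as required.

\medskip\noindent\emph{Step 6: The contradiction in case (a).} Let $d$ and $X$ be as in \eqref{eq:ua}. There is an integer $s\ge3$, depending only on $b$ and $\eta$, with $q\mid d^s$. Fix a small $\rho>0$. Implied constants in this step depend only on $b$ and $\eta$.

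Since $h\ge\eta$, \eqref{eq:R} and boundedly many applications of Theorem \ref{thm:Bou} give a fixed $k$ with $\#(R_k\bmod d^2)\ge d^2q^{-\rho}$. Consequently $\#(R_k\bmod d)\ge dq^{-\rho}$, and $R_{2k}$ contains numbers $d\xi$ with $\xi$ in at least $dq^{-\rho}$ classes modulo $d$. As $d$ has $q^{o(1)}$ divisors, one of them has $\gcd(\xi,d)\le q^{2\rho}$.

Starting from $u$, apply \eqref{eq:transfer} repeatedly with $D=d^j$, $D'=d^2$ and $\Phi=d\xi$. For $2\le j<s$ this gives an element $1+d^jX_j$ of a bounded power of $W$, with $X_j\equiv\xi^{j-2}X\pmod d$. In particular $\gcd(X_j,d)\le q^{O(\rho)}$.

By \eqref{eq:span} there are $\gamma_1,\ldots,\gamma_9\in\Sigma(q^\rho)^{14}$ for which the operators $\Ad\gamma_i$ are linearly independent. They span a subgroup of index at most $q^{O(\rho)}$ in $\mathrm{End}(\slt(\Z))$. So the image of the homomorphism
\[(\Z/d\Z)^9\to\slt(\Z/d\Z),\qquad(\xi_i)\mapsto\sum_i\xi_i(\Ad\gamma_i)X_j,\]
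has index at most $q^{O(\rho)}$. The set $(R_k\bmod d)^9$ has density at least $q^{-9\rho}$, so its image has at least $d^3q^{-O(\rho)}$ elements.

By \eqref{eq:transfer}, a bounded power of $W$ therefore contains $d^3q^{-O(\rho)}$ elements which are congruent to $1$ modulo $d^j$ and distinct modulo $d^{j+1}$. Multiplying these sets for $2\le j<s$ gives $d^{3s-6}q^{-O(\rho)}$ classes modulo $d^s$. Hence, for some fixed $k'$,
\[\#(W^{k'}\bmod q)\ge d^{-6}q^{3-O(\rho)}\ge q^{3-3\eta/2-O(\rho)}.\]
For small $\rho$ this contradicts \eqref{eq:Za} and \eqref{eq:W}.
\end{proof}

\subsection{Flags of lattices}

For the rest of this section fix integers $b\ge2$ and $r\ge1$, and let $0<\epsilon\le1/4$. Constants depend only on $b$ and $r$, and never on $\epsilon$.

A \emph{system} is an $r$-tuple $(\D_1,\ldots,\D_r)$ of pseudo-absolute value sequences with ratios at most $b$, such that terms of different sequences are coprime. Its \emph{multipliers} are the products $d_1\cdots d_r$ with $d_i\in\D_i$.

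A \emph{flag} is a system together with lattices $(\Lambda_d)_{d\in\N}$ in $\R^2$, where $\Lambda_1$ is unimodular, $\Lambda_{d'}\subseteq\Lambda_d$ whenever $d\mid d'$, and $\Lambda_1/\Lambda_d$ is cyclic of order $d$. Put $\Lambda_d^*=d^{-1/2}\Lambda_d$. Let $\K_\epsilon\subset X_1$ be the set of lattices with no nonzero vector shorter than $\sqrt\epsilon$. A flag is \emph{$T$-good} if
\[g_t\Lambda_d^*\in\K_\epsilon\quad\text{for all }0\le t\le T\text{ and all multipliers }d\le e^T.\]
For $0\le t\le T$, the image under $g_t$ of a $T$-good flag is $(T-t)$-good. For $q\in\D_1$ with $q\le e^T$, the flag $(q^{-1/2}\Lambda_{qd})_d$ is $(T-\log q)$-good, once $\D_1$ is replaced by its tail from $q$ onwards, divided by $q$.

For each $\Lambda\in\K_\epsilon$ use a reduced basis to choose $B(\Lambda)\in\SL_2(\R)$ with $\Lambda=B(\Lambda)\Z^2$ and $|B(\Lambda)|\le1/\epsilon$. For $u_\beta=\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$ with $0\le\beta<1$, we choose $B(u_\beta\Z^2)=u_\beta$ instead. When $\Lambda$ and $g_t\Lambda$ lie in $\K_\epsilon$, with $t\ge0$, put
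\[\gamma(\Lambda,t)=B(\Lambda)^{-1}g_{-t}B(g_t\Lambda)\in\Gamma.\]
Then $|\gamma(\Lambda,t)|\le\epsilon^{-2}e^t$ and $\gamma(\Lambda,t+t')=\gamma(\Lambda,t)\gamma(g_t\Lambda,t')$. For $m,q\in\N$ define
\begin{align*}
S(m)&=\{\gamma(\Lambda_1,m):\text{the flag is $2m$-good}\}\subset\Gamma,\\
V(q)&=\{B(\Lambda_1)^{-1}\Lambda_q:\text{the flag is $(30\log q)$-good and }q\in\D_1\}\subseteq\PP(q),
\end{align*}
where all systems are allowed. For a $(j+1)m$-good flag we have $\gamma(\Lambda_1,jm)\in S(m)^j$.

We bound $\#V(q)$ in two ways. The first bound is responsible for the exponents of the triple logarithms.

\begin{lemma}\label{lem:V1}
There is a constant $C$ such that $\#V(q)\le q^{19/20}$ whenever $\log q\ge C\epsilon^{-1/r}$.
\end{lemma}

\begin{proof}
Let $k$ be a large constant, and let $J=\lceil C_1\epsilon^{-1/r}\rceil$, where $C_1$ is large in terms of $k$. We take $C$ large in terms of both. At the cost of a factor $e^{O(J)}$ we may fix the first $J$ terms of each of $\D_2,\ldots,\D_r$. Let $\Pi$ be the set of the $J^{r-1}$ products formed by taking one such term from each sequence, and let $w\le e^{O(J)}$ be the largest. Thus $w$ is coprime to $q$, and $\Pi=\{1\}$ if $r=1$. A point $(\Lambda_1,\Lambda_w)\in X_w$ determines $\Lambda_d$ for all $d\mid w$.

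Let $f$ be the indicator function of $X_1\setminus\K_{\epsilon/4}$, which has mean $\asymp\epsilon$, and let $f_0=f-\int f$. Let $U\subset X_w$ be the zero set of
\[F=\sum_{t=0}^{J-1}\sum_{d\in\Pi}f(g_t\Lambda_d^*).\]
For $d,d'\in\Pi$ put $D=dd'/\gcd(d,d')^2$. A dilate of $\Lambda_{d'}$ is a sublattice of $\Lambda_d$ with cyclic quotient of order $D$. This defines an equivariant, and hence measure preserving, map $X_w\to X_D$. By Lemma \ref{lem:gap}, the covariance of the terms indexed by $(t,d)$ and $(t',d')$ is therefore
\[\langle f_0\circ g_{t-t'},T_Df_0\rangle\ll\epsilon\,e^{-|t-t'|/5}D^{-1/5}.\]
By coprimality, $D$ grows at least exponentially with the distance between the index vectors of $d$ and $d'$. So $F$ has mean $\asymp\epsilon J^r$ and variance $O(\epsilon J^r)$. By Chebyshev's inequality, $U$ has measure at most $b^{-k}$ if $C_1$ is large. Lemma \ref{lem:gap} then gives
\[\#\PP(d)\,\|1_UT_d1_U\|\le C_2d^{4/5}\]
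for all $b$-smooth $d\le b^{2k}$ coprime to $w$, with $C_2$ independent of $k$.

For $y\in X_w$, let $N(y)$ count the paths of Hecke steps which start at $y$, lie in $U$, and have $b$-smooth degrees in $[2^k,b^{2k}]$ with product $q$. Choose $k$ so that $\sum C_2d^{-1/10}\le1/2$, where the sum is over all $b$-smooth $d\ge2^k$. Summing over the sequences of degrees gives
\[\int_{X_w}N\le\sum_{q=d_1\cdots d_j}\prod_{i=1}^jC_2d_i^{4/5}\le q^{9/10}\sum_{j\ge1}2^{-j}=q^{9/10}.\]

Suppose that $v\in V(q)$ comes from a flag with the fixed initial terms. Put $B=B(\Lambda_1)$ and $v'=B^{-1}\Lambda_w\in\PP(w)$. Group the ratios of $\D_1$ whose product is $q$ into blocks of between $k$ and $2k$ ratios. If $g\in\SL_2(\R)$ and $|g-1|\le e^{-2J}/2$, then $|g_tgg_{-t}-1|\le1/2$ for $0\le t\le J$. So the image of the flag under $g$ provides a path counted by $N(gB\Z^2,gBv')$, which ends at the sublattice $gBv$. These $g$ form a set of Haar measure $\gg e^{-6J}$. Each lattice has $O(\epsilon^{-8})$ basis matrices of norm at most $2/\epsilon$. The number of such $v$ is therefore
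\[\ll e^{6J}\sum_{v'\in\PP(w)}\int_{|B'|\le2/\epsilon}N(B'\Z^2,B'v')\,dB'\ll e^{6J}\epsilon^{-8}\,\#\PP(w)\,q^{9/10}.\]
Altogether $\#V(q)\le e^{O(J)}q^{9/10}\le q^{19/20}$.
\end{proof}

\begin{lemma}\label{lem:V2}
There is a constant $C$ such that, if $m\ge C\epsilon^{-1/r}$ and $q\ge e^m$, then
\[\#V(q)\le(\log q)^{O(1)}(\#S(m))^{42(\log q)/m}.\]
\end{lemma}

\begin{proof}
We may assume that $q$ is $b$-smooth, large, and at least $\epsilon^{-10}$. Let $t\in[20\log q,21\log q]$ be a multiple of $m$. A point of $V(q)$ has the form $M\Z^2$, where $M=\sqrt q\,B(\Lambda_1)^{-1}B(\Lambda_q^*)$ is an integer matrix of determinant $q$. The matrices $\gamma=\gamma(\Lambda_1,t)$ and $\gamma'=\gamma(\Lambda_q^*,t)$ lie in $S(m)^{t/m}$, and
\[\gamma^{-1}M\gamma'=\sqrt q\,B(g_t\Lambda_1)^{-1}B(g_t\Lambda_q^*).\]
Thus $M$ and $\gamma^{-1}M\gamma'$ have norm at most $\epsilon^{-2}\sqrt q$. It suffices to show that at most $(\log q)^{O(1)}$ matrices $M$ occur with given $\gamma$ and $\gamma'$.

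Fix one of them, $M_0$, together with its flag, and put $B=B(\Lambda_1)$. For each $M$ let $N=qBMM_0^{-1}B^{-1}$. This is an endomorphism of $\Lambda_1$ of determinant $q^2$. Since $g_tB\gamma=B(g_t\Lambda_1)$, both $N$ and $g_tNg_{-t}$ have norm at most $\epsilon^{-6}q\le q^2$. Hence the upper right entry satisfies $|N_{12}|\le q^{-38}$.

An endomorphism of $\Lambda_1$ with first row $O(q^{-10})$ and second row $O(q^4)$ must vanish. Otherwise, applying it to a column of $B$ would give a nonzero vector shorter than $\sqrt\epsilon$ in $g_{7\log q}\Lambda_1$. This applies to $NN'-N'N$, whose first row is $O(q^{-36})$, so our matrices commute. If $N$ has rational eigenvalues $\xi,\xi'$, then these are integers and $(N_{11}-\xi)(N_{11}-\xi')=O(q^{-36})$. The same observation, applied to $N-\xi$ or $N-\xi'$, then shows that $N$ is scalar.

So all the matrices $N$ are algebraic integers in a single field of degree at most two, with determinant $q^2$ and with conjugates of size at most $q^2$. In a quadratic field the number of ideals of norm $q^2$ is at most the number of divisors of $q^2$, which is $(\log q)^{O(1)}$. Each ideal has $O(\log q)$ generators of this size.
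\end{proof}

\begin{lemma}\label{lem:step}
There are constants $C$, $L\in\N$ and $\theta\in(0,1/2]$, with $L\ge2$, such that for all integers $m\ge C\epsilon^{-1/r}$,
\[\log\#S(Lm)\le L^{1-\theta}\max\{\log\#S(m),\,2\sqrt m\}.\]
\end{lemma}

\begin{proof}
Put $H=\log\#S(m)$. We will take $L^\theta\le2$. Since $S(Lm)\subseteq S(m)^L$, we may then assume that $H\ge\sqrt m$. If $C$ is large, the elements of $S(m)$ have norm at most $e^{5m/4}$, so $h:=H/6m\le1$.

Let $\nu$ be the uniform probability measure on $S(m)$, let $\check\nu$ be its image under inversion, and let $\sigma=\check\nu*\nu$. An element of $S(m)$ is a product of $m$ elements of $\Gamma$ of norm $O(\epsilon^{-2})$. By Euclid's algorithm its word length is $O(m\epsilon^{-2})\le m^{O(1)}$. Lemma \ref{lem:RD}(i) gives $\|\sigma\|_\Gamma\le m^{O(1)}e^{-H}\le e^{-H/2}$. So, for large $C$, the measure $\sigma$ satisfies the hypotheses of Proposition \ref{prop:escape}, with $3m$ in place of $m$.

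Let $s$ be the number of primes up to $b$, and let $Q=10^6s$. Let $\delta_1$ be given by Proposition \ref{prop:escape} for $\eta_1=1/(2sQ^s)$, and let $\delta_2$ be given by it for $\eta_2=\min(\delta_1,1/20)$. Put $\delta=\min(\delta_1,\delta_2,1)$ and $\ell=3s/\delta$.

Given a $2Lm$-good flag, let $q_i$ be the least term of $\D_1$ with $\log q_i\ge\ell Q^im$, for $0\le i\le s$. Then $\log q_i\le2\ell Q^im$. There are at most $(\ell m)^{O(1)}\le e^{\ell H}$ possible tuples $(q_0,\ldots,q_s)$, and we fix one. By Lemma \ref{lem:V2}, $\#V(q_i)\le q_i^{300h}$.

For a modulus $q$ to be chosen, let $V\subseteq\PP(q)$ consist of all the points
\[v_j=B(g_{jm}\Lambda_1)^{-1}g_{jm}\Lambda_q,\qquad0\le j\le L,\]
which come from $2Lm$-good flags with this tuple. We take $L\ge60\ell Q^s$. Then $V\bmod d$ is contained in $V(q_i)\bmod d$ whenever $d$ divides both $q$ and $q_i$.

If $h>\delta_1$, take $q=q_0$. By Lemma \ref{lem:V1}, case (a) of Proposition \ref{prop:escape} applies with $\eta_2$.

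Suppose instead that $h\le\delta_1$. Each $q_i$ has a prime power divisor of size at least $q_i^{1/s}$, and the same prime $p$ occurs for two indices $i'<i$. Let $p^{f'}$ and $q=p^f$ be the exact powers of $p$ dividing $q_{i'}$ and $q_i$. Then $\eta_1f\le f'\le f$, and
\[\#V\le q^{300sh},\qquad\#(V\bmod p^{f'})\le q_{i'}^{300h}\le q^{600sh/Q}\le q^{h/1000}.\]
So case (b) applies with $\eta_1$.

In either case $\|\nu\|_V^2\le\|\sigma\|_V\le e^{-\delta H/2}$ and $\#V\le e^{O(\ell H)}$. Now $\gamma(\Lambda_1,Lm)=\gamma_1\cdots\gamma_L$, where $\gamma_j=\gamma(g_{(j-1)m}\Lambda_1,m)\in S(m)$ and $\gamma_jv_j=v_{j-1}$. The number of such sequences $(\gamma_j)$ is at most
\[e^{LH}\langle(1_V\nu1_V)^L1_V,1_V\rangle\le e^{(1-\delta/4)LH}\#V.\]
Summing over the tuples gives $\log\#S(Lm)\le(1-\delta/4)LH+O(\ell H)$. It remains to take $L$ large and then $\theta$ small.
\end{proof}

\subsection{Diophantine approximation}

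Let $E(\epsilon,T)$ be the set of $\beta\in\R/\Z$ for which there is a system such that
\[q\|qd\beta\|\ge\epsilon\quad\text{for all integers }1\le q\le e^T\text{ and all multipliers }d\le e^T.\]

\begin{proposition}\label{prop:cover}
There are constants $C_*$ and $\theta\in(0,1/2]$, depending only on $b$ and $r$, such that the following holds for all $0<\epsilon\le1/4$ and $x\ge1$. If $E=E(\epsilon,C_*x)$, and $E-E$ contains $K\ge2$ points whose mutual distances exceed $2e^{-x}$, then
\[\epsilon^{1/r}\ll\frac1x\left(\frac{x}{\log K}\right)^{1/\theta}.\]
\end{proposition}

\begin{proof}
If $E$ is covered by $P$ intervals of length $e^{-x}$, then $K\le P^2$. So it is enough to find a cover with
\begin{equation}\label{eq:cover}
\log P\ll x(\epsilon^{1/r}x)^{-\theta}.
\end{equation}
With the constants of Lemma \ref{lem:step}, put $m_0=\lceil C\epsilon^{-1/r}\rceil$ and $m_i=L^im_0$. If $x\le m_0$ then \eqref{eq:cover} is trivial. Otherwise let $I$ be minimal with $m_I\ge x$, and take $C_*=3L$. Since $\log\#S(m_0)\le6m_0$, Lemma \ref{lem:step} and induction give $\log\#S(m_i)\le6m_0L^{(1-\theta)i}$.

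To $\beta\in E$, regarded as a point of $[0,1)$, attach its system and the lattices
\[\Lambda_d=\{(qd\beta-p,\,qd):p,q\in\Z\}.\]
Thus $\Lambda_1=u_\beta\Z^2$. Let $t\le m_I$ and $t\le t'\le3t$, and let $d\le e^{2t}$ be a multiplier. A nonzero vector of $g_{t'}\Lambda_d^*$ shorter than $\sqrt\epsilon$ would have $0<|q|\le e^{t'}$ and $|q||qd\beta-p|<\epsilon$, which is impossible. So the image of our flag under $g_t$ is $2t$-good for $0\le t\le m_I$. It follows that
\[\gamma(\Lambda_1,m_I)\in\gamma(\Lambda_1,m_0)\,S(m_0)^{L-1}\cdots S(m_{I-1})^{L-1}.\]
The first factor takes at most $e^{6m_0}$ values. Hence $\gamma(\Lambda_1,m_I)$ takes at most $\exp(O(m_0L^{(1-\theta)I}))$ values, which is the bound in \eqref{eq:cover}.

If $\beta$ and $\beta'$ give the same value $\gamma$, then $g_{m_I}u_\beta\gamma$ and $g_{m_I}u_{\beta'}\gamma$ both have norm at most $1/\epsilon$. Their quotient shows that $|\beta-\beta'|\le\epsilon^{-2}e^{-2m_I}\le e^{-x}$.
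\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:pf1}

We use Proposition \ref{prop:cover} with $r=1$ and $b=a$. Implied constants depend only on $a$, and $C$ is taken sufficiently large. Let $2\epsilon$ be the minimum in the theorem, so that $\epsilon\le1/4$. Since $n_k\ge2^k$, we have $\Omega_k\log\log n_k\gg\log k$. We may therefore assume that $k$ is large and that $\epsilon\ge1/k$.

For $0\le j\le k$, multiply $n_j$ by a power of $a$ to obtain an integer $t_j\in[n_k,an_k)$. If one value were shared by more than $\sqrt k$ of the $t_j$, then $a^{\lfloor\sqrt k\rfloor}$ would divide $n_k$, and the choice $n=n_k$ would give $\epsilon<1/k$. So the $t_j$ take at least $\sqrt k$ values.

The quotient of two of them is a product of powers of the primes dividing $an_k$, with exponents $O(\log n_k)$. By Theorem \ref{thm:Mat} there are an absolute constant $c_1\ge1$ and a constant $C_1=C_1(a)\ge1$ such that, with $x=C_1\Omega_k^{c_1}\log\log n_k$,
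\begin{equation}\label{eq:sep}
|t_i-t_j|>8a^2n_ke^{-x}\quad\text{whenever }t_i\ne t_j.
\end{equation}
We will show that
\begin{equation}\label{eq:final}
\epsilon\ll\frac1x\left(\frac x{\log k}\right)^{1/\theta}=\frac1{\log k}\left(\frac x{\log k}\right)^{1/\theta-1}.
\end{equation}
This gives the theorem with $A=c_1(1/\theta-1)$. Since $\theta\le1/2$, the bound \eqref{eq:final} is trivial if $x>n_k$. So assume that $x\le n_k$.

By the pigeonhole principle there are integers $0\le u<u'\le4an_k$ with $\|(a^{u'}-a^u)\alpha\|\le1/(4an_k)$. By the definition of $\epsilon$ this distance is at least $a^{-4an_k}/k$. After increasing $u$ and $u'$ by the same amount, we therefore have $u,u'\ll n_k$ and
\[\frac1{4a^2n_k}<\omega:=\|(a^{u'}-a^u)\alpha\|\le\frac1{4an_k}.\]

We claim that the points $a^ut_j\alpha$ and $a^{u'}t_j\alpha$ lie in $E=E(\epsilon,C_*x)$, with the system $\{a^i\}$. Let $q,a^i\le e^{C_*x}$, and let $n$ be $qa^{i+u}t_j$ or $qa^{i+u'}t_j$. Then $n\le\exp(Cn_k)$ and $n|n|_a|n|_\D\le q$. Hence $q\|n\alpha\|\ge\epsilon$, as claimed.

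It follows that $E-E$ contains all the points $t_j\omega$, and these lie in $(0,1/4)$. By \eqref{eq:sep}, at least $\sqrt k$ of them have mutual distances exceeding $2e^{-x}$. Proposition \ref{prop:cover} now gives \eqref{eq:final}. \qed

\begin{proof}[Proof of Corollary \ref{cor:1}]
In (i) we may assume that $\alpha$ is irrational. The numbers $\Omega_k$ are bounded. For each large $k$ with $\log n_k\le k^\delta$, Theorem \ref{thm:1} gives an integer $n\le\exp(C\exp(k^\delta))$ with $n|n|_a|n|_\D\|n\alpha\|\ll1/\log k$. These integers tend to infinity with $k$, and they satisfy $\log\log\log n\ll\log k$.

For (ii) take $\kappa=1/(2A)$. The bound in Theorem \ref{thm:1} is then $O((\log k)^{-1/2})$ for infinitely many $k$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}

Implied constants now depend only on $b$ and $r$, and we may assume that $N$ is large. Write $\D_i=\{n_k^{(i)}\}$, and let $2\epsilon$ be the minimum in the theorem. Put
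\[L=\lfloor c\log\log N\rfloor,\qquad M=4b^{2L},\]
where $c=c(b)>0$ is so small that $M^4\le\log N$. We must show that $\epsilon^{1/r}\ll1/\log L$, so we may assume that $\epsilon\ge1/L$.

We first pass to coprime sequences. For $i\ne j$, take $n$ to be the least common multiple of $n^{(i)}_{M^2}$ and $n^{(j)}_{M^2}$. This shows that their greatest common divisor is at most $1/\epsilon\le L$. Hence, for each prime $p\le b$, all but at most one of the numbers $n^{(i)}_{M^2}$ have $p$-adic valuation $O(\log L)$. After deleting $O(\log L)$ of the indices $k\le M^2$, each prime therefore divides the remaining ratios $n_k^{(i)}/n_{k-1}^{(i)}$ of at most one sequence. The remaining indices include a run $k_0<k\le k_0+M^{3/2}$. Put
\[m_k^{(i)}=n^{(i)}_{k_0+k}/n^{(i)}_{k_0}\quad(0\le k\le M^{3/2}),\qquad\alpha'=\alpha\prod_in^{(i)}_{k_0}.\]
Continue each sequence $\{m_k^{(i)}\}$ by repeating its last ratio. We obtain a system, and
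\begin{equation}\label{eq:bad}
q\,\big\|q\,m^{(1)}_{k_1}\cdots m^{(r)}_{k_r}\alpha'\big\|\ge\epsilon\quad\text{for }1\le q\le\sqrt N\text{ and }k_1,\ldots,k_r\le M^{3/2}.
\end{equation}

There are at most $b^L$ possible strings of $L$ ratios. By the pigeonhole principle there are $0\le k<k'\le M$ such that
\[u_j:=m^{(1)}_{k+j}/m^{(1)}_k=m^{(1)}_{k'+j}/m^{(1)}_{k'}\quad\text{for }0\le j\le L\]
and
\[\omega:=\big\|(m^{(1)}_{k'}-m^{(1)}_k)\alpha'\big\|\le\frac1{4b^L}.\]
By \eqref{eq:bad}, $\omega\ge\epsilon b^{-M}$. For $0\le j\le L$ let $l(j)$ be the largest index with
\[y_j:=\omega u_jm^{(2)}_{l(j)}\le1/4.\]
Then $l(j)\ll M$ and $y_j>1/(4b)$.

For $j<j'$, the quotient $y_{j'}/y_j$ is the quotient of the coprime $b$-smooth integers $u_{j'}/u_j>1$ and $m^{(2)}_{l(j)}/m^{(2)}_{l(j')}$, both of which are at most $b^{L+1}$. In particular it is not $1$. By Theorem \ref{thm:Mat} there is an $x\asymp\log L$ such that the $y_j$ have mutual distances exceeding $2e^{-x}$.

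By \eqref{eq:bad}, the points $m^{(1)}_{k+j}m^{(2)}_{l(j)}\alpha'$ and $m^{(1)}_{k'+j}m^{(2)}_{l(j)}\alpha'$ lie in $E(\epsilon,C_*x)$. Here the systems are the rescaled tails of our sequences, and only indices of size $O(M)$ are involved. The difference of these two points is $\pm y_j$ modulo one. Proposition \ref{prop:cover}, with $K=L$, gives $\epsilon^{1/r}\ll1/\log L$. \qed

\section{Concluding remarks}\label{sec:conc}

Since Theorem \ref{thm:1} is uniform, it can be applied to $n_j\alpha$ and the sequence $\{n_{j+k}/n_j\}_{k\ge0}$, with $j$ depending on $k$. So \eqref{eq:goal} holds as soon as $\D$ contains arbitrarily long blocks which satisfy the bound in Corollary \ref{cor:1}(ii) with a fixed constant. Between these blocks the sequence is unrestricted.

The primes dividing $n_k$ were used only to obtain \eqref{eq:sep}, and for some sequences the separation is elementary. Take $n_j=(j+1)!$. The numbers $\log_aj$ with $k/a<j\le k$ are $\gg1/k$ apart modulo one, and they are differences of the numbers $\log_at_j$. So $\gg\sqrt k$ of the $t_j$ are $\gg n_k/k$ apart, and the proof in Section \ref{sec:pf1} works with $x\asymp\log k$. Thus the conclusion of Corollary \ref{cor:1}(i) also holds for the factorials.

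The statement that one would most like to have is \eqref{eq:goal} for every $\D$, and we have neither proved nor disproved it. A counterexample would also disprove the conjecture of de Mathan and Teuli\'e for $|\cdot|_a$. On the other hand, the multiples $a^in_k\alpha$ of an irrational number need not be numerous enough for \eqref{eq:cover} to apply. For example, let $n_k=a^{2^k}-1$ for $k\ge1$, and let the base $a$ digits of $\alpha$ form the Thue--Morse sequence. All these multiples lie in the difference set of $\{a^i\alpha\}$, so they are covered by $O(x^2)$ intervals of length $e^{-x}$.

For sequences composed of finitely many primes, the growth that our argument permits is governed by \eqref{eq:cover}. A bound for $P$ which is polynomial in $x$ for each fixed $\epsilon$ would permit $\log n_k\le\exp(k^{o(1)})$. By a result of Badziahin, Pavlenkov and Zorin \cite{BPZ}, for prime $a$ a sublinear bound would already imply the $p$-adic Littlewood conjecture.

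\end{document}
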